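\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lcal}{{\mathcal L}}
\newcommand{\mcal}{{\mathcal M}}
\newcommand{\scal}{{\mathcal S}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\WF}{WF}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newtheorem{maintheo}{{\sc Theorem}}

\title[Inverse resonance problem in plane elasticity]{Inverse resonance problem for analytic obstacles without symmetry in plane elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

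\begin{document}

\begin{abstract}
We prove that every pair of disjoint, strictly convex, real analytic rigid obstacles in an isotropic elastic plane is determined by its resonances among all such pairs, provided that the ratio of the two wave speeds is irrational. No symmetry or genericity condition is placed on the obstacles. The main step is to show that the wave invariants of a non-degenerate bouncing ball orbit always determine the Taylor series of the boundary at both endpoints. This also gives a uniqueness theorem in Kac's problem for clamped analytic plane bodies.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article concerns the problem of recovering two convex obstacles from their scattering resonances. For the Laplacian in the plane, Zelditch \cite{Z3} solved it for analytic obstacles which are mirror images of each other. We show that for elastic waves it can be solved for \emph{all} pairs of strictly convex analytic obstacles (Theorem \ref{OBST}). The additional information comes from rays which change from pressure to shear waves and back while bouncing between the two nearest points. As far as we know, this is the first solution of the two-obstacle problem, for any operator, in which the shapes are subject to neither a symmetry nor a genericity condition.

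\subsection{Statement of results}

Fix Lam\'e constants with $\mu>0$ and $\lambda+\mu>0$. On a domain $\Omega\subset\R^2$ with smooth compact boundary we consider
$$\lcal u=-\mu\Delta u-(\lambda+\mu)\nabla\operatorname{div}u,\qquad u|_{\pa\Omega}=0 .$$
The pressure (P) and shear (S) waves have slownesses
$$p=(\lambda+2\mu)^{-1/2}<s=\mu^{-1/2}.$$
Our standing assumption is that
\begin{equation}\label{IRR} s/p \ \text{ is irrational.}\end{equation}
This is a condition on the material alone, and it excludes countably many values of the Poisson ratio.

Let ${\mathcal O}$ be the class of domains $\R^2\setminus(K_+\cup K_-)$, where $K_\pm$ are disjoint compact convex sets with real analytic boundaries of positive curvature. By the \emph{resonances} of such a domain we mean the poles, with multiplicity, of the continuation to $\Re k>0$ of the determinant of its scattering matrix $\scal(k)$.

\begin{maintheo}\label{OBST}
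If two domains in ${\mathcal O}$ have the same resonances, then they are congruent. It is enough that the resonances agree in some sector $|\arg k|<\delta$.
\end{maintheo}

There is a companion result for bounded domains. A \emph{bouncing ball orbit} $\gamma$ is a segment in $\Omega$ which meets $\pa\Omega$ orthogonally at its two endpoints. If its length is $L$, we choose coordinates $(x,z)$ in which the boundary near the endpoints is
\begin{equation}\label{GRAPHS}
z=\pm\Big(\frac L2+f_\pm(x)\Big),\qquad f_\pm(x)\sim\sum_{d\ge2}f_{\pm,d}\,x^d,
\end{equation}
and we put $g_\pm=1+Lf_\pm''(0)$. A closed ray running along $\gamma$ is described by a \emph{word} $\sigma=(\sigma_j)_{j\in\Z/2r\Z}$, where $\sigma_j\in\{p,s\}$ is the slowness on its $j$th leg. If it has $a$ legs of type P and $b$ legs of type S, its period is
$$T_{a,b}=L(ap+bs),\qquad a+b=2r.$$
By (\ref{IRR}) the period determines $a$ and $b$. We call $\gamma$ \emph{non-degenerate} if the Hessian (\ref{HESS}) of the travel time is invertible for every word. This holds whenever $g_+g_-\notin[0,1]$, and it fails for only countably many values of $g_+g_-$.

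Let ${\mathcal D}_L$ be the class of bounded, simply connected, real analytic domains which have a bouncing ball orbit $\gamma$ of length $L$ such that
\begin{itemize}
\item[(i)] $\gamma$ is non-degenerate;
\item[(ii)] for each $(a,b)$, every closed ray with period sufficiently close to $T_{a,b}$ runs along $\gamma$.
\end{itemize}

\begin{maintheo}\label{BODY}
If $\lcal$ has the same eigenvalues on two domains in ${\mathcal D}_L$, then they are congruent.
\end{maintheo}

Condition (ii) plays the role of the usual assumption of multiplicity one in the length spectrum. In \S\ref{DENSE} we check that $\bigcup_L{\mathcal D}_L$ is dense among analytic domains of positive curvature.

\subsection{Wave invariants at a bouncing ball orbit}

The singularity of the wave trace at $T_{a,b}$ is described by a sequence of numbers $B_{a,b,j}$, $j\ge0$, which depend only on $L$ and the Taylor series (\ref{GRAPHS}). They are introduced in Definition \ref{WI}. Both of the theorems above follow from a local one, in which analyticity plays no part.

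\begin{maintheo}\label{GERM}
Suppose that two non-degenerate bouncing ball orbits of the same length have the same invariants $B_{a,b,j}$ for all $a,b,j$. Then their Taylor series (\ref{GRAPHS}) coincide, up to the reflections $x\mapsto-x$ and $z\mapsto-z$.
\end{maintheo}

There is no exceptional set of Taylor coefficients. Any number of them may vanish, and the two germs may be symmetric to any order.

\subsection{Determining the Taylor coefficients}

Give $f_{\pm,d}$ the weight $d-2$. When $a,b\ge1$, the terms of highest weight in $B_{a,b,j}$ come from the words with exactly two changes of type (Proposition \ref{PRINC}). Their coefficients are rational functions of $a$, $b$, $e^{a\theta}$ and $e^{b\theta}$, where $\cosh^2\theta=g_+g_-$. Taking account of the parity of $a$, these functions have four polar hypersurfaces, and the leading pole on each of them detects a different symmetry class of Taylor coefficients (Proposition \ref{POLES}). On the other hand, two inequivalent germs first differ in at most five invariant monomials (Lemma \ref{FEW}). The four poles are enough to separate these.

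\subsection{Discussion and comparison of methods}

For the Laplacian, the use of a bouncing ball orbit in inverse problems goes back to Colin de Verdi\`ere \cite{CV}. It was developed in \cite{Z1,ISZ,Z2,Z3,HZ1} on the basis of the trace formula of Guillemin and Melrose \cite{GM}. All of these uniqueness theorems for domains assume a reflection symmetry. We take from Zelditch \cite{Z2} and Hezari--Zelditch \cite{HZ1} the plan of isolating the highest order terms in a stationary phase expansion and separating them by their dependence on the number of iterations. The device of recovering odd Taylor coefficients from their products with the lowest one appears in \cite{Z2,CVG}. The reduction of the wave trace to the boundary is of the kind used in \cite{HZ2}, and the passage from resonances to the wave trace follows Zworski \cite{Zw}.

In elasticity, the two-term eigenvalue asymptotics give the area and the perimeter; see \cite{CFLV} and its references. Sums over closed rays with mode conversion have been studied at a formal level in \cite{COA,TS}, and for scattering by cavities in \cite{SCW}.

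What is new here is the use of two independent iteration numbers, $a$ and $b$. The argument needs $p\ne s$ at several points, and it does not settle the corresponding problem for the Laplacian. Nor do we treat rational values of $s/p$ or traction-free boundaries.

\section{Background}

\subsection{Rays and propagation of singularities}

A \emph{ray} is a finite concatenation of generalized bicharacteristics, in the sense of \cite{MS}, of the operators $p^2\pa_t^2-\Delta$ and $s^2\pa_t^2-\Delta$. It may change type only at the boundary, and its projection to $T^*(\R\times\pa\Omega)$ is required to be continuous there. For straight legs with unit directions $e,e'$ and slownesses $\sigma,\sigma'$, this is Snell's law: $\sigma'e'-\sigma e$ is normal to $\pa\Omega$.

Let $\nu$ be the normal pointing out of $\Omega$. For boundary data $h$ vanishing for $t\ll0$, let $u$ be the forward solution of $(\pa_t^2+\lcal)u=0$ with $u|_{\pa\Omega}=h$, and put $Nh=\pa_\nu u|_{\pa\Omega}$. The operator $N$ is a convolution in time with an operator $N(t)$ on $\pa\Omega$. We use the following form of the propagation theorem for the clamped Lam\'e system.

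\begin{theo}[\cite{T,Y}]\label{PROPAG}
Every point of $\WF(Nh)\setminus\WF(h)$ is the end of a ray which starts in $\WF(h)$. Accordingly, for $t>0$ the wave front relation of the kernel of $N(t)$ consists of pairs of boundary covectors joined by a ray of duration $t$.
\end{theo}

The plane case is contained in the three-dimensional one, applied to solutions on $\Omega\times\R$ which do not depend on the third variable. For Theorem \ref{OBST} only transversal and diffractive points occur; see also \cite{SUV,SV} for parametrices at such points.

\begin{lem}\label{ONERAY}
If $\Omega\in{\mathcal O}$, every closed ray runs along the shortest segment $\gamma$ joining $K_+$ to $K_-$.
\end{lem}

\begin{proof}
There are no gliding rays, and a straight leg cannot join a strictly convex obstacle to itself. So a closed ray is a polygon whose vertices $x_j$ lie alternately on $K_+$ and $K_-$; we count tangential contacts as vertices. Let $e_j$ be the direction of the leg from $x_j$ to $x_{j+1}$. Then $\sigma_je_j-\sigma_{j-1}e_{j-1}=m_jn_j$, where $n_j$ points out of the obstacle and $m_j\ge0$. If $x_j'$ is any point of the same obstacle as $x_j$, then $n_j\cdot(x_j'-x_j)\le0$. Hence
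$$\sum\sigma_j|x'_{j+1}-x'_j|\ge\sum\sigma_je_j\cdot(x'_{j+1}-x'_j)=-\sum m_jn_j\cdot x_j'\ge-\sum m_jn_j\cdot x_j .$$
The right side is $\sum\sigma_j|x_{j+1}-x_j|$. Taking for $x_j'$ the endpoints of $\gamma$, we see that every leg has the minimal length.
\end{proof}

\subsection{The travel time}

Put the even vertices of a word on the upper arc of (\ref{GRAPHS}) and the odd vertices on the lower arc. Write $g_j=g_+$ for $j$ even and $g_j=g_-$ for $j$ odd. In the graph coordinates $x_j$, the Hessian of the travel time is given by
\begin{equation}\label{HESS}
\langle H_\sigma x,x\rangle=\frac1L\sum_j\sigma_j\big(g_jx_j^2-2x_jx_{j+1}+g_{j+1}x_{j+1}^2\big).
\end{equation}
If $g_+g_->1$, this form is definite. That is the case for $\Omega\in{\mathcal O}$, where $g_\pm>1$. If $g_+g_-<0$, it is positive on the even vertices and negative on the odd ones, or conversely, so it is non-degenerate with signature zero. If $g_+g_-=0$, it is degenerate for the word $(p,p,p,p)$.

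If $g_+g_-\ne0$, we choose $\rho\in\C$ with $\rho^4=g_-/g_+$, taking $\rho>0$ when $g_+g_->0$. The unimodular substitution
\begin{equation}\label{NORMAL}
x_j=\rho^{(-1)^j}y_j
\end{equation}
replaces both $g_+$ and $g_-$ by
$$g=\rho^2g_+=\rho^{-2}g_-=:\cosh\theta .$$
It follows that $\det H_\sigma$ is a non-zero polynomial in $g^2=g_+g_-$. For the word with $2r$ legs of type P, the eigenvalues in the variables $y$ are $2pL^{-1}(g-\cos(\pi l/r))$, $0\le l<2r$. Thus for a non-degenerate orbit,
\begin{equation}\label{NOROOT} e^\theta\ \text{ is not a root of unity.}\end{equation}

\subsection{Resonances and the wave trace}

For bounded $\Omega$, let $w(t)=\Tr\cos t\sqrt{\lcal}$. For an exterior domain, let
$$w(t)=\Tr\big(\cos t\sqrt{\lcal}\oplus0-\cos t\sqrt{\lcal_0}\big),$$
where $\lcal_0$ is the Lam\'e operator on $\R^2$. In the second case the Birman--Krein formula \cite{Ya} gives, modulo a smooth function,
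\begin{equation}\label{BK}
w(t)=\frac1{2\pi i}\int_1^\infty\cos(tk)\;d\log\det\scal(k).
\end{equation}

\begin{prop}\label{RES}
If two exterior domains have the same resonances in a sector $|\arg k|<\delta$, then the difference of their wave traces is smooth for $t>0$.
\end{prop}

\begin{proof}
Let $S(k):H^{-1/2}(\pa\Omega)\to H^{1/2}(\pa\Omega)$ be the single layer operator, whose kernel is that of the outgoing resolvent $(\lcal_0-k^2)^{-1}$. The operator $S(i)$ is positive and elliptic of order $-1$. By the resolvent identity, $S(k)-S(i)$ maps $H^{-1/2}$ to $H^{5/2}$, with polynomially bounded norm for $\Im k\ge0$, $\Re k\ge1$. So $S(i)^{-1}S(k)-I$ has polynomially bounded trace norm there. The same is true with $S(k)^*$ in place of $S(k)$.

For $k>0$ we have the standard identities
$$S(k)-S(k)^*=iE^*E=:Q(k),\qquad\scal(k)=I-iE\,S(k)^{-1}E^*,$$
where $E=E(k)$ is the normalized far field map, and the second identity holds when $S(k)$ is invertible. The kernel of $Q(k)$ is an integral of plane waves over the circle of directions, so it is entire in $k$. Expanding in Fourier series on that circle shows that the $j$th singular value of $S(i)^{-1}Q(k)$ is at most $Ce^{C|k|-j/C}$. For $\Im k\le0$ we write $S(k)=S(\bar k)^*+Q(k)$. Weyl's inequalities then show that $D(k)=\det\big(S(i)^{-1}S(k)\big)$ is holomorphic for $\Re k>0$ and satisfies
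$$\log|D(k)|\le C|k|^n\qquad(\Re k\ge1)$$
for some $n$. It is not identically zero, since it continues to $D(i)=1$. Moreover,
$$\det\scal(k)=\det\big(I-S(k)^{-1}Q(k)\big)=\overline{D(\bar k)}/D(k).$$

In particular, the zeros of $\det\scal$ are the conjugates of its poles. The quotient $q$ of the two scattering determinants therefore has no zeros or poles in the sector. Let $\Sigma=\{|\arg(k-1)|<\delta'\}$, with $\delta'<\min(\delta,\pi/2n)$. Multiplying numerator and denominator by $\exp(-C'k^n)$, we write $q$ as a quotient of two bounded holomorphic functions on $\Sigma$. Their Blaschke factors cancel, so $\log|q|$ is a difference of two positive harmonic functions. By Harnack's inequality it grows at most polynomially in a smaller sector. Hence $\pa_k^m\log q=O(k^{n'-m})$ on the real axis, for some $n'$ and all $m\ge1$. The claim now follows from (\ref{BK}).
\end{proof}

\section{Reflection operators and the trace formula}

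\subsection{Reflection operators}

We work at frequency $k\to+\infty$, microlocally near $\gamma$, and put $D=(ik)^{-1}\pa_x$. A solution of $\lcal u=k^2u$ has the form
$$u=\nabla\phi+\nabla^\perp\psi,\qquad\nabla^\perp=(-\pa_z,\pa_x),$$
where $(\Delta+k^2p^2)\phi=0$ and $(\Delta+k^2s^2)\psi=0$. Each potential is a sum of an up-going and a down-going wave
$$\exp(\pm ikz\,q_\sigma)h,\qquad q_\sigma=\sqrt{\sigma^2-D^2},$$
with data $h$ on the line $z=0$. The restriction of such a wave to the upper arc is given by the elliptic Fourier integral operator
\begin{equation}\label{EPM}
E^\pm_\sigma h(x)=\frac k{2\pi}\iint e^{ik[(x-x')\xi\pm(L/2+f_+(x))\sqrt{\sigma^2-\xi^2}]}\,h(x')\,dx'\,d\xi .
\end{equation}
If $(\phi^\pm,\psi^\pm)$ are the data of the four waves, the condition $u=0$ on that arc reads
\begin{equation}\label{BC}
\begin{aligned}
E_p^+D\phi^++E_p^-D\phi^--E_s^+q_s\psi^++E_s^-q_s\psi^-&=0,\\
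E_p^+q_p\phi^+-E_p^-q_p\phi^-+E_s^+D\psi^++E_s^-D\psi^-&=0.
\end{aligned}
\end{equation}
By Egorov's theorem, this is a pseudodifferential system for the boundary values $E^\pm_p\phi^\pm$ and $E_s^\pm\psi^\pm$. Near normal incidence it is elliptic in the down-going pair. Its solution is $(\phi^-,\psi^-)=R_+(\phi^+,\psi^+)$, where
$$R_+=\diag(E_p^-,E_s^-)^{-1}\,{\mathcal R}_+\,\diag(E_p^+,E_s^+)$$
and ${\mathcal R}_+$ is a $2\times2$ matrix of pseudodifferential operators of order zero.

The lower arc gives an operator $R_-$ from down-going to up-going data. The reflection $z\mapsto-z$ changes the sign of $\psi$. So $R_-$ is given by the same formula with $f_-$ in place of $f_+$, conjugated by $\diag(1,-1)$.

When the matrices are multiplied out, the microlocal trace of $(R_+R_-)^r$ becomes a sum over the words of length $2r$. If $\gamma$ is non-degenerate, each term is an oscillatory integral with a non-degenerate critical point, whose critical value is the period of the word.

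\begin{defn}\label{WI}
The wave invariants $B_{a,b,j}$ are the coefficients in the stationary phase expansion
$$Z_{a,b}(k)\sim e^{ikT_{a,b}}\sum_{j\ge0}B_{a,b,j}\,k^{-j},$$
where $Z_{a,b}$ is the part of $\frac1r\Tr(R_+R_-)^r$ which comes from the words with $a$ legs of type P and $b$ legs of type S.
\end{defn}

The reflections $x\mapsto-x$ and $z\mapsto-z$ conjugate the operators $R_\pm$, and the second also interchanges them. So they leave the $B_{a,b,j}$ unchanged.

\subsection{The trace formula}

\begin{theo}\label{TRACE}
Let $\Omega$ be a bounded or exterior domain with a non-degenerate bouncing ball orbit $\gamma$. Suppose that all closed rays with period near $T_{a,b}$ run along $\gamma$. If $\chi\in C_0^\infty(\R)$ is supported close to $T_{a,b}$ and equals one near it, then
$$\int\chi(t)w(t)e^{ikt}\,dt\sim\frac1{2i}\,\pa_kZ_{a,b}(k),\qquad k\to+\infty .$$
Moreover, $w$ is smooth near any $t>0$ in a neighborhood of which there are no periods of closed rays.
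\end{theo}

\begin{proof}
We first reduce the trace to the boundary. Write $\mathbf x=(x,z)$, $n=\mathbf x\cdot\nu$ and $A=\mu I+(\lambda+\mu)\,\nu\otimes\nu$. If $u$ vanishes on $\pa\Omega$, Green's formula is
$$\int_\Omega\big(\lcal v\cdot u-v\cdot\lcal u\big)=\int_{\pa\Omega}v\cdot A\pa_\nu u .$$
Let $K$ be the kernel of $\sin(t\sqrt\lcal)/\sqrt\lcal$, paired with a test function of $t>0$. It is smooth up to the boundary and vanishes there, and $\lcal$ acts on it in the same way in both variables. By Green's formula and Duhamel's principle, $N(t)$ has kernel $-\pa_\nu\otimes A\pa_\nu\,K$ for $t>0$.

Let $\zeta$ be a cutoff equal to one on a large ball, and let $Y=\zeta\,\mathbf x\cdot\nabla$. Apply Green's formula to $YK$ and $K$ on the diagonal. Since $YK=n\,\pa_\nu K$ on the boundary, we get
$$\int_\Omega\tr\big([\lcal,Y]K\big)(\mathbf x,\mathbf x)\,d\mathbf x=-\Tr_{\pa\Omega}\big(nN(t)\big).$$
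Now $[\lcal,Y]=2\zeta\lcal$, up to an operator supported where $\nabla\zeta\neq0$. In the bounded case that operator is absent. In the exterior case, by finite propagation speed, it acts only on the free kernel, which near the diagonal is smooth for $t>0$. Therefore
\begin{equation}\label{RELLICH}
2w'(t)=\Tr_{\pa\Omega}\big(nN(t)\big)\quad\text{modulo }C^\infty(0,\infty).
\end{equation}

By Theorem \ref{PROPAG}, only closed rays contribute to the singularities of the right side. This proves the last assertion. It also shows that near $T_{a,b}$ we may microlocalize to normal incidence at the endpoints of $\gamma$, where $N$ is given by the geometric optics parametrix \cite{T,SUV}. We take its Fourier transform in time.

Let $O$ send Dirichlet data on the upper arc to the down-going wave with those boundary values. Let $M$ send an up-going wave to $\pa_\nu u$ on that arc, where $u$ is the sum of the wave and its reflection. The part of $N$ which returns to the upper arc after $r$ round trips is
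$$MR_-(R_+R_-)^{r-1}O .$$

Now dilate $\Omega$ by the factor $1+\epsilon$, and let a dot denote $\pa_\epsilon$ at $\epsilon=0$. The boundary moves with normal velocity $n$. Differentiating the boundary condition, we find that the variation of the reflected wave is down-going, with Dirichlet data $-n\pa_\nu u$. That is, $\dot R_+=-OnM$. By cyclicity, the upper arc contributes $-\Tr\dot R_+R_-(R_+R_-)^{r-1}$ to the Fourier transform of (\ref{RELLICH}). Adding the lower arc, we obtain
$$-\frac1r\,\pa_\epsilon\Tr(R_+R_-)^r=-\frac1r\,k\pa_k\Tr(R_+R_-)^r ,$$
because dilating $\Omega$ conjugates $R_\pm(k)$ to $R_\pm((1+\epsilon)k)$. By (\ref{IRR}), the cutoff $\chi$ selects the words of type $(a,b)$. The left side of (\ref{RELLICH}) gives $-2ik\int\chi we^{ikt}dt+O(k^{-\infty})$, and the formula follows.
\end{proof}

Since $T_{a,b}\ne0$, the expansion of $\pa_kZ_{a,b}$ determines the $B_{a,b,j}$ recursively.

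\section{Principal terms}

From here through \S\ref{HIGHER} we choose units so that $L=1$. For fixed $g_\pm$, each $B_{a,b,j}$ is a polynomial in the coefficients $f_{\pm,d}$, $d\ge3$. Indeed, it is obtained by composition, elliptic inversion and stationary phase, and the denominators in these operations involve only the $2$-jets. We give $f_{\pm,d}$ the weight $d-2$ and look for the terms of highest weight.

For $a,b\ge1$, consider the word with $\sigma_j=p$ for $0\le j<a$ and $\sigma_j=s$ for $a\le j<a+b$. We call it the $+$ word if vertex $0$ is on the upper arc, and the $-$ word if vertex $0$ is on the lower arc. Let $f_{(j)}$ be the function $f_\pm$ belonging to vertex $j$, and put
\begin{equation}\label{PHASE}
\begin{aligned}
\Phi&=\sum_j\sigma_j\Big(\tfrac12(x_{j+1}-x_j)^2+f_{(j)}(x_j)+f_{(j+1)}(x_{j+1})\Big)=\tfrac12\langle H_\pm x,x\rangle+V(x),\\
\tau_j&=\sigma_{j-1}\big(x_j-x_{j-1}+f_{(j)}'(x_j)\big).
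\end{aligned}
\end{equation}
Here $V$ collects the terms of degree at least three. Let $\langle\,\cdot\,\rangle_\pm$ be the formal Gaussian expectation with covariance $(i/k)H_\pm^{-1}$, evaluated by Wick's rule. Finally, put $\omega(H)=|\det H|^{-1/2}e^{i\pi\sgn H/4}$.

\begin{prop}\label{PRINC}
There are non-zero constants $c_{a,b}$, independent of $f_\pm$, with the following properties.
\begin{enumerate}
\item $B_{2r,0,0}=c_{2r,0}\,\omega(H_\sigma)$, where $\sigma=(p,\dots,p)$.
\item If $a,b\ge1$, then $B_{a,b,j}$ has weight at most $2j-2$. Its part of weight exactly $2j-2$ is the coefficient of $k^{-j}$ in
$$c_{a,b}\sum_\pm\omega(H_\pm)\,\big\langle\tau_0\tau_ae^{ikV}\big\rangle_\pm .$$
\end{enumerate}
\end{prop}

\begin{proof}
Fix $F_\pm$, and substitute
$$f_\pm(x)=\ep^2F_\pm(x/\ep),\qquad x=\ep X,\qquad k=\kappa/\ep^2 .$$
This does not change $g_\pm$. A monomial of weight $W$ in $B_{a,b,j}k^{-j}$ becomes $\ep^{2j-W}\kappa^{-j}$ times the same monomial in the coefficients of $F_\pm$. We compute the same series in the variables $(X,\kappa)$, and write $D_X=(i\kappa)^{-1}\pa_X$, so that $D=\ep D_X$.

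After the factor $e^{\pm ik\sigma/2}$ is removed, the operator (\ref{EPM}) has large parameter $\kappa$ and phase
$$(X-X')\Xi\pm\Big(F_+(X)\sqrt{\sigma^2-\ep^2\Xi^2}-\frac{\Xi^2}{2(\sigma+\sqrt{\sigma^2-\ep^2\Xi^2})}\Big).$$
This phase is smooth in $\ep^2$ up to $\ep=0$, where the operator becomes $e^{\pm i\kappa\sigma F_+}\exp(\mp i\kappa D_X^2/4\sigma)$. In particular, conjugation by $E^\pm_\sigma$ takes $D_X$ to $D_X\mp\sigma F_+'+O(\ep^2)$, and it takes $q_\sigma$ to $\sigma+O(\ep^2)$. If $\phi^\pm,\psi^\pm$ now denote the boundary values, (\ref{BC}) becomes
\begin{align*}
s(\psi^+-\psi^-)&=\ep\big[(D_X-pF_+')\phi^++(D_X+pF_+')\phi^-\big]+O(\ep^2),\\
p(\phi^--\phi^+)&=\ep\big[(D_X-sF_+')\psi^++(D_X+sF_+')\psi^-\big]+O(\ep^2).
\end{align*}
Hence the symbols of ${\mathcal R}_\pm$ are smooth in $\ep$, and
$${\mathcal R}_\pm=I\pm2\ep\begin{pmatrix}0&D_X/p\\-D_X/s&0\end{pmatrix}+O(\ep^2).$$
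At $\ep=0$, the passage from one arc to the other along a leg of slowness $\sigma$ has, apart from the factor $e^{ik\sigma}$, the kernel
$$\Big(\frac{\kappa\sigma}{2\pi i}\Big)^{1/2}\exp i\kappa\sigma\Big(\tfrac12(X-X')^2+F_\pm(X)+F_\mp(X')\Big).$$

The Hessians do not depend on $\ep$. So each coefficient of the expansion in $\kappa^{-1}$ of the trace of a word is smooth up to $\ep=0$. For a word with no change of type, setting $\ep=0$ gives (1).

A word with $m$ changes of type contributes $O(\ep^m)$, and $m$ is even. If $a,b\ge1$, the total is thus $O(\ep^2)$, which forces $W\le2j-2$. The coefficient of $\ep^2$ comes from the words with $m=2$. These are the $r$ even shifts of the $+$ word and the $r$ even shifts of the $-$ word. In each of them the operator $D_X$ acts twice, at vertices $0$ and $a$, on the kernel of the preceding leg. This produces the amplitude $\tau_0\tau_a$, multiplied by $-4(-1)^a/ps$. The phase is $\Phi$, and stationary phase gives (2).
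\end{proof}

\section{Stationary phase calculations}

We make the substitution (\ref{NORMAL}), which does not affect Wick's rule, and introduce the coordinates $u_d,v_d$ by
$$u_d\pm v_d=\rho^{\pm d}f_{\pm,d},\qquad d\ge3 .$$
Both have weight $d-2$. We divide them into four \emph{types}:
$$0:\ u_d,\ d\text{ even};\qquad1:\ v_d,\ d\text{ even};\qquad2:\ u_d,\ d\text{ odd};\qquad3:\ v_d,\ d\text{ odd}.$$
For the $+$ word, put $U_j(y)=\sum_d(u_d+(-1)^jv_d)y^d$. Then
\begin{equation}\label{VTAU}
V=\sum_j\sigma_j\big(U_j(y_j)+U_{j+1}(y_{j+1})\big),\quad
\tau_j=\sigma_{j-1}\rho^{-(-1)^j}\big(gy_j-y_{j-1}+U_j'(y_j)\big).
\end{equation}
The $-$ word is obtained by replacing $\rho$ with $\rho^{-1}$ and $v_d$ with $-v_d$.

In the variables $y$ the two words have the same Hessian $H$. Also $\omega(H_+)=\omega(H_-)$, since either (\ref{NORMAL}) is real or both signatures are zero. It remains to study
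$$J=\sum_\pm\big\langle\tau_0\tau_ae^{ikV}\big\rangle_\pm=\sum_\m J_\m(a,b)\;\m\;k^{-1-\wt(\m)/2},$$
where $\m$ runs over the monomials of even weight in the $u_d$ and $v_d$.

\subsection{The inverse Hessian}

For $\eta=\pm1$, put
$$X_\eta=\big(\tanh\tfrac{a\theta}2\big)^\eta,\qquad Y_\eta=\big(\tanh\tfrac{b\theta}2\big)^\eta,\qquad\Delta_\eta=pX_\eta+sY_\eta ,$$
and define a vector $e^\eta$ by
\begin{align*}
e^\eta_j&=\cosh j\theta-X_\eta\sinh j\theta\qquad(0\le j\le a),\\
e^\eta_{-j}&=\cosh j\theta-Y_\eta\sinh j\theta\qquad(0\le j\le b).
\end{align*}
Then $e_0^\eta=1$, $e^\eta_{a-j}=\eta e_j^\eta$, and $(He^\eta)_j=0$ for $j\ne0,a$. At the two remaining vertices,
\begin{equation}\label{TAUE}
ge_0^\eta-e^\eta_{-1}=Y_\eta\sinh\theta,\qquad ge_a^\eta-e^\eta_{a-1}=\eta X_\eta\sinh\theta ,
\end{equation}
and consequently $\langle He^\eta,e^\eta\rangle=2\Delta_\eta\sinh\theta$. The vectors $e^+$, $e^-$ and the subspace $\{y_0=y_a=0\}$ are mutually orthogonal for $H$. Therefore
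\begin{equation}\label{GREEN}
H^{-1}=G+\sum_{\eta=\pm1}\frac{e^\eta\otimes e^\eta}{2\Delta_\eta\sinh\theta},
\end{equation}
where $G$ inverts $H$ on that subspace. The matrix $G$ does not couple the P block to the S block. On the P block,
$$G_{ij}=\frac{\sinh i\theta\,\sinh(a-j)\theta}{p\sinh\theta\,\sinh a\theta}\qquad(0\le i\le j\le a),$$
and there is a similar formula on the S block.

\subsection{Sums over the vertices}

Write $e,X,Y$ for $e^\eta,X_\eta,Y_\eta$. By (\ref{VTAU}), the coefficients of $u_d$ and $v_d$ in $V(e)$ are
$$\Lambda(u_d)=\sum_j\sigma_j(e_j^d+e_{j+1}^d),\qquad\Lambda(v_d)=\sum_j\sigma_j(-1)^j(e_j^d-e_{j+1}^d).$$
Introduce the polynomials
$$\beta_l(X)=\binom dl\Big(\frac{1-X}2\Big)^l\Big(\frac{1+X}2\Big)^{d-l},\qquad0\le l\le d,$$
with the convention $\beta_{d/2}=0$ for odd $d$, and put
$$C_d(X)=\sum_{2l\ne d}\beta_l(X)\coth\frac{(2l-d)\theta}2,\qquad T_d(X)=\sum_l\beta_l(X)\tanh\frac{(2l-d)\theta}2 .$$

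\begin{lem}\label{SUMS}
We have
\begin{align*}
\Lambda(u_d)&=-(1+\eta^d)\big(pC_d(X)+sC_d(Y)\big)+2pa\,\beta_{d/2}(X)+2sb\,\beta_{d/2}(Y),\\
\Lambda(v_d)&=-\big(1+(-1)^a\eta^d\big)\big(pT_d(X)+sT_d(Y)\big).
\end{align*}
The polynomials $C_d$ and $T_d$ are odd. The degree of $T_d$ is at least $3$ for all $d\ge3$, and the degree of $C_d$ is at least $3$ for all odd $d\ge3$.
\end{lem}

\begin{proof}
On the P block, $e_j^d=\sum_l\beta_l(X)e^{(2l-d)j\theta}$. Since $(1-X)e^{a\theta}=\eta(1+X)$, we have $\beta_le^{(2l-d)a\theta}=\eta^d\beta_{d-l}$. For $z=e^{m\theta}$ with $m\ne0$,
\begin{align*}
\sum_{j=0}^{a-1}(z^j+z^{j+1})&=(z^a-1)\coth\frac{m\theta}2,\\
\sum_{j=0}^{a-1}(-1)^j(z^j-z^{j+1})&=\big((-z)^a-1\big)\tanh\frac{m\theta}2 .
\end{align*}
Summing over $l$ gives the terms containing $X$. The S block, read from vertex $0$ in the negative direction, gives those containing $Y$.

Oddness follows from $\beta_l(-X)=\beta_{d-l}(X)$. The $\beta_l$ are linearly independent, and $\sum_l(2l-d)\beta_l=-dX$. So $C_d$ or $T_d$ can be a multiple of $X$ only if its coefficients are proportional to $2l-d$. For odd $d$ this would give
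$$\coth\tfrac{3\theta}2=3\coth\tfrac\theta2,\qquad\text{respectively}\qquad\tanh\tfrac{3\theta}2=3\tanh\tfrac\theta2 .$$
For even $d\ge4$ it would give $\tanh2\theta=2\tanh\theta$. By the addition formulas, these force $\coth\frac\theta2=0$, $\tanh\frac\theta2=0$ or $\tanh\theta=0$. Each contradicts (\ref{NOROOT}).
\end{proof}

\subsection{The leading poles}

Fix the common parity $\delta=(-1)^a=(-1)^b$. By Wick's rule, $J_\m$ is a finite sum of products of entries of (\ref{GREEN}), summed over the positions of the vertices. We split this sum according to the order of the positions within each block. Each piece is then an iterated geometric sum with ratios $\pm e^{m\theta}$. Hence, for large $a$ and $b$,
$$J_\m\ \text{ is a polynomial in }\ \Delta_+^{-1},\ \Delta_-^{-1},\ a,\ b,\ e^{\pm a\theta},\ e^{\pm b\theta},\ (e^{2a\theta}-1)^{-1},\ (e^{2b\theta}-1)^{-1}.$$

By (\ref{NOROOT}), the functions $a^me^{la\theta}$ ($m\ge0$, $l\in\Z$) are linearly independent on the large integers of either parity. We may therefore regard $J_\m$ as a rational function of four \emph{independent} variables $a,b,e^{a\theta},e^{b\theta}$. Any linear relation among the $J_\m$ which holds at the integers is an identity of rational functions.

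The hypersurface $\Delta_\eta=0$ is parametrized by $a$, $b$ and a variable $\xi$, with
$$(X_\eta,Y_\eta)=(s\xi,-p\xi).$$
On it $\Delta_{-\eta}=(p^2-s^2)/(ps\xi)$. So at its generic point, none of the other denominators vanishes. We say that a variable $u_d$ or $v_d$ is \emph{visible} for $(\delta,\eta)$ if its type appears in the following table.
\begin{equation}\label{TABLE}
\begin{array}{c|cccc}
(\delta,\eta)&(+,+)&(+,-)&(-,+)&(-,-)\\ \hline
\text{visible types}&0,1,2,3&0,1&0,2&0,3
\end{array}
\end{equation}

\begin{prop}\label{POLES}
Let $\m$ be a monomial of even weight $W$ with $n$ factors, of which $n_v$ are among the $v_d$. Put
$$E_\m=\rho^{-2}+(-1)^{n_v}\rho^2\ \ \text{if }\delta=+,\qquad E_\m=1+(-1)^{n_v}\ \ \text{if }\delta=- .$$
Then $J_\m$ has a pole of order at most $W/2+n+1$ on $\Delta_\eta=0$. This order is attained if and only if $E_\m\ne0$ and all the factors of $\m$ are visible.
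\end{prop}

\begin{proof}
Suppose first that all $n$ factors come from $e^{ikV}$, so that only the linear parts of $\tau_0$ and $\tau_a$ are used. We are then taking the expectation of a polynomial in $y$ of degree $W+2n+2$, and each Wick pairing has $W/2+n+1$ edges. If a factor comes instead from a term $U_j'$ in (\ref{VTAU}), the degree drops by two and there is one edge fewer. By (\ref{GREEN}), each edge has at most a simple pole. This proves the bound.

The coefficient of $\Delta_\eta^{-(W/2+n+1)}$ is obtained by replacing every edge with its polar part. This amounts to evaluating the polynomial at $y=e^\eta$. We add the two words and use (\ref{VTAU}) and (\ref{TAUE}). The result is a non-zero constant times
$$E_\m\;X_\eta Y_\eta\prod_{z}\Lambda(z),$$
where $z$ runs over the factors of $\m$.

It remains to decide when $\Lambda(z)$ vanishes identically on the hypersurface. For type $0$ it does not, because of the term $2pa\,\beta_{d/2}(X)$. For the other types, the prefactor in Lemma \ref{SUMS} is non-zero exactly when $z$ is visible. The remaining factor has the form
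$$\sum_{m\text{ odd}}c_m\,(ps^m-sp^m)\,\xi^m,$$
where $c_m\ne0$ for some $m\ge3$. It is not the zero polynomial, since $p<s$.
\end{proof}

\section{Recovering the Taylor coefficients and the proofs of the theorems}

Let $f=(f_+,f_-)$ and $\tilde f=(\tilde f_+,\tilde f_-)$ be the Taylor series of two non-degenerate orbits with the same wave invariants. We prove Theorem \ref{GERM} in two steps.

\subsection{The curvatures}

For the word $(p,p)$, the Hessian is $2p\left(\begin{smallmatrix}g_+&-1\\-1&g_-\end{smallmatrix}\right)$. By Proposition \ref{PRINC}(1), $B_{2,0,0}$ determines its signature and the modulus of its determinant. Hence it determines $g_+g_-$.

If $g_+g_->0$, then $g$ is real, and its sign is determined as well. Indeed, for $|g|>1$ the signature just found is $2\sgn g$. For $|g|<1$, the Hessian of $(p,p,p,p)$ has signature $2\sgn g$, which we read off from $B_{4,0,0}$. If $g_+g_-<0$, all the signatures are zero. In every case, therefore, $\omega(H_\sigma)$ is the same for $f$ and $\tilde f$, for all words $\sigma$.

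Now take $a=b=2$. By Proposition \ref{PRINC}(2), $B_{2,2,1}$ is a known non-zero multiple of the coefficient of $k^{-1}$ in $J$. From (\ref{TAUE}) and (\ref{GREEN}), that coefficient is
$$i(\rho^2+\rho^{-2})\frac{ps\sinh\theta}2\sum_\eta\frac{\eta X_\eta Y_\eta}{\Delta_\eta}=-\frac{ips}{2(p+s)}\Big(\frac1{g_+}+\frac1{g_-}\Big).$$
So the unordered pair $\{g_+,g_-\}$ is determined. After a reflection $z\mapsto-z$, we may assume that $f$ and $\tilde f$ have the same $g_+$ and the same $g_-$. We use the same $\rho$ and $\theta$ for both.

\subsection{The higher coefficients}\label{HIGHER}

Let $\Gamma$ be the group generated by $x\mapsto-x$ and, if $g_+=g_-$, also by $z\mapsto-z$. The first reflection changes the signs of the variables of types $2$ and $3$. The second changes the signs of those of types $1$ and $3$; in this case $\rho=1$.

Suppose that $\tilde f\notin\Gamma f$. Since $\Gamma$ is finite, the jets of some finite order then lie in different orbits, and so they are separated by an invariant polynomial. The action is diagonal, so they are separated by an invariant monomial. We say that a monomial $\m$ \emph{differs} if $\m(f)\ne\m(\tilde f)$. Let $W$ be the least weight of an invariant monomial which differs, and let $\mcal$ be the non-empty set of all such monomials of weight $W$.

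The number $W$ is even. For $a,b\ge1$, the polynomial $B_{a,b,1+W/2}$ is $\Gamma$-invariant and has weight at most $W$. Its terms of lower weight take the same values at $f$ and $\tilde f$. So Proposition \ref{PRINC}(2) gives
\begin{equation}\label{RELATION}
\sum_{\m\in\mcal}\big(\m(f)-\m(\tilde f)\big)\,J_\m=0
\end{equation}
for both parities $\delta$.

By minimality, no element of $\mcal$ is a product of two non-constant invariant monomials. Listing the types of the factors, we find that the only possibilities are
$$\begin{array}{ll}
(0),\ (1,1),\ (2,2),\ (3,3),\ (1,2,3)&\text{if }g_+=g_-,\\[2pt]
(0),\ (1),\ (2,2),\ (3,3),\ (2,3)&\text{if }g_+\ne g_- .
\end{array}$$

\begin{lem}\label{FEW}
The set $\mcal$ contains at most one monomial of each of the types $(0)$, $(1)$, $(i,i)$ and $(1,2,3)$. If it contains none of type $(2,2)$ or $(3,3)$, then it contains at most one of type $(2,3)$.
\end{lem}

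\begin{proof}
A single variable is determined by its type and weight, so the cases $(0)$ and $(1)$ are clear. For each type $i$ on which $\Gamma$ acts non-trivially, let $z_i$ be the variable of that type of least weight which is non-zero at $f$ or at $\tilde f$. Let $w_i$ be its weight. If there is no such variable, type $i$ does not occur in $\mcal$.

Suppose that $z\mathfrak n\in\mcal$, where $z\ne z_i$ has type $i$. Then $\wt z>w_i$. We claim that $z_i^2$ or $z_iz$ differs. If not, $z_i$ is non-zero at both $f$ and $\tilde f$, and $z/z_i=z_iz/z_i^2$ has the same value at both. The invariant monomial $z_i\mathfrak n$ then differs, although its weight is less than $W$. This proves the claim. It follows that $w_i+\wt z\ge W$, that is,
\begin{equation}\label{REST} \wt\mathfrak n\le w_i . \end{equation}
The inequality is strict if $\mcal$ has no element of type $(i,i)$.

For a monomial of type $(i,i)$, (\ref{REST}) shows that one factor is $z_i$. The other is then fixed by its weight.

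For type $(1,2,3)$, the factor of type $i$ can be different from $z_i$ only if $w_j+w_l\le w_i$, where $\{i,j,l\}=\{1,2,3\}$. This inequality holds for at most one $i$. So two of the factors are prescribed, and the third is fixed by its weight.

For type $(2,3)$, under the stated assumption, the factor of type $2$ can be different from $z_2$ only if $w_3<w_2$. Likewise, the factor of type $3$ can be different from $z_3$ only if $w_2<w_3$. So one factor is prescribed, and the other is fixed by its weight.
\end{proof}

We now exclude the types one at a time. At each step, by Proposition \ref{POLES} and Lemma \ref{FEW}, a monomial of the type in question would be the only term of (\ref{RELATION}) with a pole of the stated order, and no term has a pole of higher order. This is impossible.

Suppose first that $g_+=g_-$. Then $E_\m=2$ for every $\m\in\mcal$.
\begin{itemize}
\item The pole of order $W/2+4$ for $(\delta,\eta)=(+,+)$ excludes type $(1,2,3)$.
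\item By (\ref{TABLE}), the poles of order $W/2+3$ for $(+,-)$, $(-,+)$ and $(-,-)$ exclude the types $(1,1)$, $(2,2)$ and $(3,3)$, respectively.
\item The pole of order $W/2+2$ for $(+,+)$ then excludes type $(0)$.
\end{itemize}
Suppose next that $g_+\ne g_-$, so that $\rho^{-2}-\rho^2\ne0$.
\begin{itemize}
\item The poles of order $W/2+3$ for $(-,+)$ and $(-,-)$ exclude the types $(2,2)$ and $(3,3)$, respectively. A monomial of type $(2,3)$ has an invisible factor in both cases.
\item The pole of order $W/2+3$ for $(+,+)$ then excludes type $(2,3)$.
\item The pole of order $W/2+2$ for $(-,+)$ excludes type $(0)$. After that, the pole of the same order for $(+,+)$ excludes type $(1)$.
\end{itemize}
In both cases $\mcal$ is empty, a contradiction. Hence $\tilde f\in\Gamma f$, and Theorem \ref{GERM} is proved. \qed

\subsection{Proofs of Theorems \ref{OBST} and \ref{BODY}}

Let two domains in ${\mathcal O}$ have the same resonances in a sector. By Proposition \ref{RES}, their wave traces have the same singularities for $t>0$. In each domain the shortest segment between the obstacles is non-degenerate, since $g_\pm>1$, and by Lemma \ref{ONERAY} it carries all the closed rays. So Theorem \ref{TRACE} applies at every $T_{a,b}$.

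Since $B_{2,0,0}\ne0$, the first positive singularity is at $t=2pL$. The two segments therefore have the same length, and Theorem \ref{TRACE} shows that they have the same invariants $B_{a,b,j}$. By Theorem \ref{GERM}, after an isometry the boundaries have the same Taylor series at both endpoints. The boundary of each obstacle is a connected real analytic curve, so the obstacles coincide. This proves Theorem \ref{OBST}.

For Theorem \ref{BODY}, the two wave traces are equal, and conditions (i) and (ii) are the hypotheses of Theorem \ref{TRACE}. The rest of the argument is the same. \qed

\subsection{The class ${\mathcal D}_L$}\label{DENSE}

Let $\Omega$ be a bounded analytic domain of positive curvature, with a bouncing ball orbit $\gamma$ of length $L$, for instance a diameter. Let $h(\vartheta)$ be its support function, where the angle $\vartheta$ is measured from the direction of $\gamma$. For small $\epsilon$, let $\Omega_\epsilon$ have support function $h+\epsilon\sin^2\vartheta$.

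\begin{prop}
$\Omega_\epsilon\in{\mathcal D}_L$ for almost every small $\epsilon$.
\end{prop}

\begin{proof}
The segment $\gamma$ is a bouncing ball orbit of every $\Omega_\epsilon$. If $r_\pm$ are the radii of curvature of $\pa\Omega$ at its ends, then $g_\pm=1-L/(r_\pm+2\epsilon)$. The product $g_+g_-$ is a non-constant rational function of $\epsilon$, so (i) fails for only countably many $\epsilon$.

A closed ray which glides around the whole boundary has as its period an integer multiple of $p$ or $s$ times the perimeter, and the perimeter is strictly increasing in $\epsilon$. Any other closed ray consists of finitely many chords and gliding arcs of type P. It is a critical point of one of countably many travel time functions ${\mathcal T}(\vartheta_1,\dots,\vartheta_m;\epsilon)$.

The boundary moves outward with normal velocity $\sin^2\vartheta$. At a critical point, $\pa_\epsilon{\mathcal T}$ is therefore a sum of positive multiples of $\sin^2\vartheta_j$ over the ends of the chords, plus $p\int\sin^2\vartheta\,d\vartheta$ over the arcs. It is positive unless the ray runs along $\gamma$. Near any other critical point, the equation ${\mathcal T}=T_{a,b}$ thus defines $\epsilon$ as a smooth function of the $\vartheta_j$, and the closed rays of period $T_{a,b}$ are critical points of this function. By Sard's theorem, for almost every $\epsilon$ all closed rays of period $T_{a,b}$ run along $\gamma$, for all $a$ and $b$.

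Fix such an $\epsilon$ for which (i) holds, and consider a sequence of closed rays whose periods tend to $T_{a,b}$. Each change of type involves a chord of type S whose angle with the boundary is bounded away from zero, and hence whose length is bounded below. So the number of changes is bounded. By compactness of generalized bicharacteristics \cite{MS}, a subsequence converges to a closed ray of period $T_{a,b}$, which runs along $\gamma$. By (i) this ray is isolated, so the subsequence eventually runs along $\gamma$ as well. This proves (ii).
\end{proof}

\end{document}
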